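\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathscr E}
\newcommand{\FC}{\mathscr{FC}}
\newcommand{\Q}{\mathscr Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\hat}{\widehat}

\begin{document}

\begin{center}{\Large\bf
Sharp existence and strong uniqueness for the equilibrium diffusion on the cone of discrete Radon measures}
\end{center}
\begin{center}
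Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\mu$ be a Gibbs perturbation of a completely random measure on $\R^d$. For $d\ge2$ and $C^1$ data, Conache, Kondratiev and Lytvynov associated with the gradient Dirichlet form of $\mu$ a conservative diffusion on the cone $\K(\R^d)$ of discrete Radon measures. We prove that such a diffusion exists if and only if $d\ge2$, and that no smoothness is needed. We then prove that the dynamics is determined by the action of its generator on cylinder functions. For tempered Gibbs perturbations of gamma and generalized gamma measures by $C^1$ potentials, in every dimension and at every temperature, the generator is essentially self-adjoint, and it is $L^p$-unique for all $p<\infty$. On $\R^d$ this was open even without interaction. An example shows that uniqueness can fail for a general smooth L\'evy density.}

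\section{Introduction}

Let $X=\R^d$. The cone $\K(X)$ consists of the Radon measures $\eta=\sum_is_i\delta_{x_i}$ on $X$ with masses $s_i>0$ and distinct positions $x_i$, and it carries the vague topology. If the pairs $(s_i,x_i)$ form a Poisson process with intensity $l(s,x)s^{-1}\,ds\,dx$, then $\eta$ is a completely random measure. The choice $l=e^{-s}$ gives the gamma measure, whose atoms are dense in $X$. Gibbs perturbations $\mu$ of such measures by a pair potential $\phi$ were constructed in \cite{HKPR}.

The gradient $\nabla^\K$ of \cite{KLV} defines the form
\begin{equation}\label{form}
\E(F,G)=\int_{\K(X)}\la\nabla^\K F,\nabla^\K G\ra_{T_\eta(\K)}\,d\mu(\eta)
\end{equation}
on a space $\FC$ of cylinder functions. Conache, Kondratiev and Lytvynov \cite{CKL} computed its generator $L$ for $l,\phi\in C^1$. Their main theorem states that, for $d\ge2$, the closure of $\E$ is properly associated with a conservative diffusion on $\K(X)$. They expected this to fail for $d=1$, but gave no proof. Their uniqueness statement concerns processes associated with this one closure. It leaves open whether the operator $(L,\FC)$ admits other dynamics.

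The latter question has been studied without interaction. Essential self-adjointness was proved in \cite{KLV,HKLV} for modified tangent spaces. The case of \eqref{form}, where an atom of mass $s$ diffuses at speed $1/s$, was left open in \cite{HKLV}. Dello Schiavo \cite{DS} treated atoms with constant masses. Dello Schiavo and Sodini placed \eqref{form} in the Hellinger--Kantorovich geometry \cite{DS1}. They recently proved essential self-adjointness for the gamma measure over a closed manifold of dimension at least two, on a space of exponential functions that depend on arbitrarily small atoms \cite{DS2}. They note in \cite[Section~1.7]{DS2} that the case of $\R^d$ remains open. For ordinary interacting Brownian particles, see \cite{CPY}.

We answer both questions. Theorem~\ref{thm1} shows that the diffusion exists exactly when $d\ge2$, for merely measurable $l$ and $\phi$. Theorem~\ref{thm2}, our main result, shows that $(L,\FC)$ is essentially self-adjoint for a class of measures that contains the gamma measure on $\R^d$ and its tempered Gibbs perturbations by finite range $C_b^1$ potentials. It holds for all $d\ge1$, and neither smallness of $\phi$ nor uniqueness of $\mu$ is assumed. Thus the martingale problem is well posed in every dimension, although for $d=1$ its solution is not a diffusion.

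The existence proof follows the configuration space method of \cite{MR2,RS,CKL}. The uniqueness proof uses the classical scheme of approximating the drift and estimating the gradients of the approximate solutions \cite{AKR,LR}, with weighted oscillation norms in the spirit of \cite{Liggett}. The evolution of product functions under the free dynamics, including the flux at mass zero, is the analogue of \cite[(1.8), (1.9)]{DS2}. Two further ideas handle the interaction in infinite volume. First, we replace the drift by small jumps and estimate the effect of adding one atom. This requires gradient bounds for a single free atom only. Second, we prove two such estimates. One decays in space, but has a constant exponential in the truncation level. The other does not decay, but has a polynomial constant. Their minimum controls the truncation error using only polynomial moments of $\mu$.

Section~\ref{prelim} fixes the notation, Section~\ref{results} states the results, and Section~\ref{proofs} proves them.

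\section{Preliminaries}\label{prelim}

\subsection{Differentiation on $\K(X)$}

Put $\R_+=(0,\infty)$ and $\hat X=\R_+\times X$, with points $z=(s,x)$, $z'=(s',x')$. Distances and translations in $\hat X$ refer to the coordinates $(\log s,x)\in\R^{d+1}$. In these coordinates the gradient is $\partial=(s\partial_s,\nabla_x)$.

Let $\Gamma$ be the Polish space of integer-valued Radon measures on $\hat X$ with the vague topology. Sums over $z\in\gamma$ count multiplicity. We write $\la f,\gamma\ra=\sum_{z\in\gamma}f(z)$ and $\gamma\pm z=\gamma\pm\delta_z$, and we always put
$$\eta=\mathscr R\gamma:=\sum_{z\in\gamma}s\delta_x .$$
Let $\Gamma_f$ be the set of $\gamma$ for which $\eta$ is locally finite. Let $\Gamma_{pf}\subset\Gamma_f$ consist of those $\gamma$ whose points have distinct positions. The map $\mathscr R$ sends $\Gamma_f$ onto $\K(X)$, and it is a Borel isomorphism of $\Gamma_{pf}$ onto $\K(X)$ \cite[Theorem~6.2]{HKPR}. We use this isomorphism to identify measures and functions on the two spaces.

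The space $\FC$ consists of the functions
$$F(\gamma)=g(\la\varphi_1,\gamma\ra,\dots,\la\varphi_n,\gamma\ra),\qquad g\in C_b^\infty(\R^n),\quad\varphi_i\in C_0^\infty(\hat X).$$
It is dense in $L^p$ of any probability measure on $\Gamma$, for $p<\infty$. For any function $F$ we put
$$DF(z,\gamma)=F(\gamma+z)-F(\gamma),\qquad \partial_zF(\gamma)=(\partial DF)(z,\gamma-z)\quad(z\in\gamma),$$
where $\partial$ acts on the first variable. The integrand in \eqref{form} is obtained by polarizing
$$\|\nabla^\K F\|^2_{T_\eta(\K)}=\sum_{z\in\gamma}s^{-1}|\partial_zF(\gamma)|^2 .$$
We abbreviate $\E(F)=\E(F,F)$ and $\E_1(F)=\E(F)+\int F^2\,d\mu$.

\subsection{The Gibbs measures}

The following condition is assumed throughout.
\begin{itemize}
\item[(C)] $\phi:X\times X\to\R$ is symmetric, bounded and measurable, and vanishes for $|x-x'|>R$, where $R>0$. The function $l:\hat X\to\R_+$ is measurable, and $l$ and $1/l$ are locally bounded on $\hat X$.
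\end{itemize}
Let $\Lambda^+$ be the closed $R$-neighbourhood of $\Lambda\subset X$, and let $x^+=\{x\}^+$. Put
$$d\sigma=l(s,x)s^{-1}\,ds\,dx,\qquad U(x,\gamma)=\int_X\phi(x,x')\,d\eta(x').$$
We denote by $\mathscr G(l,\phi)$ the set of probability measures $\mu$ on $\K(X)$ such that $\int\eta(\Lambda)\,d\mu<\infty$ for bounded $\Lambda$, and such that the Nguyen--Zessin identity
\begin{equation}\label{NZ}
\int\sum_{z\in\gamma}H(z,\gamma)\,d\mu=\iint e^{-sU(x,\gamma)}H(z,\gamma+z)\,d\sigma(z)\,d\mu(\gamma)
\end{equation}
holds for all measurable $H\ge0$. Iteration gives the same identity for sums over ordered $n$-tuples of distinct points of $\gamma$, with the weight
\begin{equation}\label{NZn}
\prod_{i=1}^n\exp\big[-s_iU(x_i,\gamma+z_1+\dots+z_{i-1})\big].
\end{equation}

These are the properties of Gibbs measures on which \cite{CKL} is based; see Theorems~5 and~7 there. In \cite{HKPR} the Hamiltonian includes the diagonal, which stabilizes potentials with an attractive part. That term can be absorbed into $l$: the Gibbs measures of \cite{HKPR} with potential $\phi$ satisfy \eqref{NZ} with potential $2\phi$ and $l=\theta e^{-s-s^2\phi(x,x)}$, $\theta>0$.

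\section{The results}\label{results}

We use the terminology of \cite{MR1}. In particular, a diffusion is a strong Markov process with continuous paths. It is properly associated with $\E$ if its transition function gives $\E$-quasi-continuous versions of the $L^2$-semigroup.

\begin{theorem}\label{thm1}
Let $d\ge1$ and $\mu\in\mathscr G(l,\phi)$.
\begin{itemize}
\item[\rm(i)] The form $(\E,\FC)$ is well defined and closable on $L^2(\mu)$. Its closure is a local Dirichlet form, whose semigroup we denote by $e^{tL}$.
\item[\rm(ii)] There is a stationary Markov process with continuous paths in $\K(X)$, marginal law $\mu$ and semigroup $e^{tL}$.
\item[\rm(iii)] A conservative diffusion on $\K(X)$ properly associated with $\E$ exists if and only if $d\ge2$. It is then unique up to $\mu$-equivalence. For $d=1$ the form is not quasi-regular on $\K(X)$.
\end{itemize}
\end{theorem}

Fitzsimmons \cite{F} proved that a Dirichlet form associated with a right process on a metrizable Lusin space is quasi-regular. Hence, for $d=1$, no right process on $\K(X)$ has the semigroup $e^{tL}$.

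For uniqueness we impose the following conditions.
\begin{itemize}
\item[(U1)] $\phi\in C^1(X\times X)$, with bounded gradient.
\item[(U2)] $l(s,x)=\beta(x)s^{-\kappa}e^{-V(s,x)}$, where $0\le\kappa<1$, $\log\beta\in C_b^\infty(X)$, $V\in C^1(\hat X)$ and $|V|+|\partial V|\le Cs(1+s)$.
\item[(U3)] $\sup_{x\in X}\int\eta(x^+)^q\,d\mu<\infty$ for every $q\in\mathbb N$.
\end{itemize}
Condition (U2) covers the gamma density $e^{-s}$, the generalized gamma densities $s^{-\kappa}e^{-s}$ and, under (U1), the diagonal term above. Condition (U3) holds for all tempered Gibbs measures of \cite{HKPR}, by the uniform moment bounds in Section~4 of that paper. If $\phi\ge0$ and $V\ge cs$ with $c>0$, it holds for every $\mu\in\mathscr G(l,\phi)$, because the weight \eqref{NZn} is then at most one.

Integration by parts in \eqref{NZ}, as in \cite[Proposition~9]{CKL}, gives $\E(F,G)=-\int G\,LF\,d\mu$ for $F,G\in\FC$, where
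\begin{equation}\label{gen}
LF=\sum_{z\in\gamma}\Big[s\,\partial_s^2F+\frac1s\Delta_xF+\frac1s\,\partial\big(\log l(z)-sU(x,\gamma-z)\big)\cdot\partial_zF\Big].
\end{equation}
Here the derivatives act on the point $z$, with $\gamma-z$ fixed. We have $|LF|\le C(1+\eta(\Lambda))^2$ for some bounded $\Lambda$, so $LF\in L^p(\mu)$ for all $p<\infty$.

\begin{theorem}\label{thm2}
Let $d\ge1$ and $\mu\in\mathscr G(l,\phi)$, and assume {\rm(U1)--(U3)}. Then $(1-L)\FC$ is dense in $L^p(\mu)$ for every $1\le p<\infty$. In particular, $(L,\FC)$ is essentially self-adjoint in $L^2(\mu)$.
\end{theorem}

Call a measurable $\K(X)$-valued process $(\eta_t)_{t\ge0}$ a \emph{solution} if it has the following two properties. The laws of $\eta_t$ have $\mu$-densities that are bounded in $L^2(\mu)$ on bounded time intervals, and $F(\eta_t)-\int_0^tLF(\eta_\tau)\,d\tau$ is a martingale for each $F\in\FC$. No Markov property or symmetry is required.

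\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm2}, every initial probability density in $L^2(\mu)$ admits a solution with continuous paths. Every solution is Markov with semigroup $e^{tL}$, so its finite-dimensional distributions are determined by its initial law.
\end{corollary}

One might hope for Theorem~\ref{thm2} whenever $l$ and $\phi$ are smooth. This is false, already for a measure covered by \cite[Remark~12]{CKL}.

\begin{proposition}\label{counter}
For each $d\ge1$ there is $l\in C^\infty(\hat X)$ with $0<l\le e^{-s}$ and $\int_0^\infty l(s,x)s^{-1}ds=\infty$ for all $x\ne0$, such that $(L,\FC)$ is not essentially self-adjoint for the corresponding completely random measure.
\end{proposition}

\begin{remark}
The example satisfies (U1) and (U3), with $\phi=0$, so some condition like (U2) is necessary. We do not claim that (U2) is the weakest one, and we do not know whether (U3) can be omitted for potentials with an attractive part.
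\end{remark}

\section{The proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{thm1}}

We recall what we need from \cite[Chaps.~III--V]{MR1}. Increasing closed sets $K_n$ form a nest if the elements of $D(\E)$ that vanish a.e.\ outside some $K_n$ are dense. Equivalently, the capacities of their complements tend to zero. A function is quasi-continuous if it is continuous on each member of some nest. For quasi-continuous $F\in D(\E)$, the set $\{|F|>c\}$ has capacity at most $c^{-2}\E_1(F)$. A pointwise limit of an $\E_1$-Cauchy sequence of quasi-continuous functions is quasi-continuous.

The form is quasi-regular if it has a nest of compact sets, quasi-continuous functions are dense in $D(\E)$, and countably many of them separate points outside a set of capacity zero. A quasi-regular local form with $\E(1)=0$ is properly associated with a conservative diffusion, unique up to $\mu$-equivalence. Given a nest, almost every stationary path stays in one of its members on each bounded time interval.

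\medskip
{\it Step 1. Closability.} By \eqref{NZ},
$$\E(F)=\int d\mu(\gamma)\int_{\hat X}|\partial DF(z,\gamma)|^2\,s^{-2}l(z)e^{-sU(x,\gamma)}\,ds\,dx .$$
For each $\gamma\in\Gamma_f$ the weight is locally bounded above and away from zero. Let $(F_n)\subset\FC$ be $\E$-Cauchy, with $F_n\to0$ in $L^2(\mu)$. Then $\partial DF_n$ has a limit $Y$ in the weighted $L^2$-space. By \eqref{NZ}, along a subsequence and for a.e.\ $\gamma$, we have $F_n(\gamma+\cdot)\to0$ a.e.\ and $\partial F_n(\gamma+\cdot)\to Y(\cdot,\gamma)$ in $L^2_{\rm loc}$. On each ball, $F_n(\gamma+\cdot)$ minus its mean converges in $H^1$ by the Poincar\'e inequality, and the limit must be constant. Hence $Y=0$.

This proves closability and, with a constant sequence, that $\E$ respects $\mu$-classes. The chain rule for $\nabla^\K$ passes to the closure. The closure is therefore a local Dirichlet form, and $\E(1)=0$.

\medskip
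{\it Step 2. The process on $\Gamma$.} In this step and the next we regard $\E$ as a form on $\Gamma$. Fix a smooth nondecreasing $\vartheta$ with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty]$. For $0\le\varphi\in C_0^\infty(\hat X)$ we have $\E_1(\vartheta(\la\varphi,\cdot\ra/c))\to0$ as $c\to\infty$. Take $\varphi_j$ whose positivity sets cover $\hat X$. The sets $\bigcap_j\{\la\varphi_j,\gamma\ra\le c_j\}$ are compact, and the $c_j$ can be chosen to make the capacity of the complement arbitrarily small. Cylinder functions are continuous, and countably many of them separate points. So $\E$ is quasi-regular on $\Gamma$.

For $0\le\psi\in C_0^\infty(X)$ put $m_\psi(\gamma)=\int\psi\,d\eta\in[0,\infty]$. Take $\pi_n\in C_0^\infty(\R_+)$ with $\pi_n\uparrow1$, $|s\pi_n'|\le1$ and $\pi_n=1$ on $[1/n,n]$. Let $g\in C_b^\infty(\R)$ have a limit at $+\infty$. The cylinder functions $g(\la s\pi_n\psi,\gamma\ra)$ converge everywhere to $g(m_\psi)$. They are $\E_1$-Cauchy by dominated convergence, since $s^{-1}|\partial(s\pi_n\psi)|^2\le Cs\psi$. Hence $g(m_\psi)$ belongs to $D(\E)$ and is quasi-continuous.

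The choice $g=\vartheta(\cdot/c)$, $c\to\infty$, shows that $\{m_\psi=\infty\}$ has capacity zero. The choice $g=\arctan$ shows that $m_\psi$ is quasi-continuous. Using countably many $\psi$ that determine vague convergence, we obtain a nest of compact sets $K_n\subset\Gamma_f$ on each of which $\mathscr R$ is continuous.

Let $(\gamma_t)$ be the stationary diffusion on $\Gamma$. Then $\eta_t=\mathscr R\gamma_t$ has continuous paths in $\K(X)$. At each fixed time $\gamma_t\in\Gamma_{pf}$ a.s., so $\eta_t$ determines $\gamma_t$. This proves (ii).

\medskip
{\it Step 3. The case $d\ge2$.} There are $h_n\in C_0^\infty(X)$ with $0\le h_n\le1$, $h_n(0)=1$ and $\|h_n\|_{H^1}\to0$. Fix $c>0$ and $0\le\varphi\in C_0^\infty(\hat X)$. Take $\psi$ as above, equal to one on the $R$-neighbourhood of the projection of $\supp\varphi$ to $X$. Put
$$F_n=\vartheta\Big(\sum\varphi(z)\varphi(z')h_n(x-x')\Big)\big(1-\vartheta(m_\psi-c)\big),$$
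where the sum is over ordered pairs of points of $\gamma$ with different labels. On $\{m_\psi\le c+1\}$ the number of points in $\supp\varphi$ is bounded. Approximating $h_n$ in $C^1$ by polynomials, we see that $F_n\in D(\E)$ is quasi-continuous. Since $\|\nabla^\K m_\psi\|^2\le Cm_\psi$, we also have
$$F_n^2+\|\nabla^\K F_n\|^2\le C\,\one_{\{m_\psi\le c+1\}}\sum_{z,z'\in\supp\varphi}\big(h_n^2+|\nabla h_n|^2\big)(x-x'),$$
with the same convention for pairs. The weight \eqref{NZn} is bounded on the relevant set, so $\E_1(F_n)\le C\|h_n\|_{H^1}^2\to0$.

Now $F_n(\gamma)=1$ whenever $m_\psi(\gamma)\le c$ and two points of $\gamma$ in $\{\varphi\ge1\}$ share a position. Countably many such sets cover $\Gamma_f\setminus\Gamma_{pf}$, which therefore has capacity zero. So we may take $K_n\subset\Gamma_{pf}$. Then $\mathscr R$ is a homeomorphism on each $K_n$. The compact sets $\mathscr RK_n$ form a nest in $\K(X)$, and cylinder functions are continuous on them. Thus $\E$ is quasi-regular on $\K(X)$, and the diffusion exists and is unique.

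\medskip
{\it Step 4. The case $d=1$.} For $\omega=(\eta,s_1,s_2,x)$ consider the vaguely continuous path
$$\eta_t^\omega=\eta+s_1\delta_x+s_2\delta_{x+t},\qquad 0\le t\le1 .$$
Put $\mathsf m=\mu\otimes ds_1\,ds_2\,dx$. By the two-point form of \eqref{NZ}, the image of $\mathsf m\otimes dt$ under $(\omega,t)\mapsto\eta_t^\omega$ is absolutely continuous with respect to $\mu$.

Let $W_c$ be defined by $s_1,s_2\in[1/c,c]$, $|x|\le c$ and $\eta([-c-1,c+1]^+)\le c$. On $W_c$ the weight \eqref{NZn} is bounded below. Moreover, $\eta_t^\omega$ has at most $3c^2$ atoms of mass at least $1/c$ in $[-c-1,c+1]$. Hence
\begin{equation}\label{trace}
\int_{W_c}\big\|F(\eta_\cdot^\omega)\big\|^2_{H^1(0,1)}\,d\mathsf m(\omega)\le C_c\,\E_1(F)
\end{equation}
for $F\in\FC$, and by closure for $F\in D(\E)$. Let $\Tr F(\omega)$ be the value at $t=0$ of the continuous version of $t\mapsto F(\eta_t^\omega)$. By \eqref{trace}, convergence in $D(\E)$ implies a.e.\ convergence of the traces along a subsequence. Therefore
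$$\mathscr D=\{F\in D(\E):\Tr F\text{ is a.e.\ a measurable function of }(\eta,s_1+s_2,x)\}$$
is closed in $D(\E)$.

Suppose that $F\in D(\E)$ is continuous on each member of a nest $(K_n)$ in $\K(X)$. After passing to a subsequence of the nest, there are $e_n\to1$ in $D(\E)$ with $e_n=0$ a.e.\ outside $K_n$. By \eqref{trace}, along a further subsequence $e_n(\eta^\omega_\cdot)\to1$ in $H^1(0,1)$, and hence uniformly, for a.e.\ $\omega$. So for a.e.\ $\omega$ there is $n$ such that $\eta_t^\omega\in K_n$ for a.e.\ $t$. Since $K_n$ is closed, this holds for all $t\in[0,1]$. Consequently
$$\Tr F(\omega)=F\big(\eta+(s_1+s_2)\delta_x\big),$$
and $F\in\mathscr D$.

If $\E$ were quasi-regular, quasi-continuous functions would be dense in $D(\E)$. The same would be true if a properly associated process existed, since $e^{tL}F\to F$ in $D(\E)$ as $t\to0$. In either case $\mathscr D=D(\E)$. But for $F=\arctan\la\varphi,\cdot\ra$ with $\varphi\in C_0^\infty(\hat X)$,
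$$\tan\Tr F=\la\varphi,\gamma\ra+\varphi(s_1,x)+\varphi(s_2,x).$$
If $F\in\mathscr D$, then Fubini's theorem and continuity give $\partial_s\varphi(s_1,x)=\partial_s\varphi(s_2,x)$ for all $s_1,s_2,x$. This forces $\varphi=0$. So $\mathscr D\ne D(\E)$, and the theorem is proved.\qed

\subsection{Proof of Theorem~\ref{thm2}}

It suffices to treat $1<p<\infty$. Write $(u,F)=\int uF\,d\mu$, and let $\|\cdot\|_q$ be the norm of $L^q(\mu)$. Fix $u\in L^{p'}(\mu)$, $p'=p/(p-1)$, such that
\begin{equation}\label{dual}
(u,F)=(u,LF),\qquad F\in\FC .
\end{equation}
We have to show that $u=0$.

Put $\alpha=(1+\kappa)/2$, so that $\frac12\le\alpha<1$ and $\alpha>\kappa$. Let
$$d\sigma_0=\beta(x)s^{-1-\kappa}\,ds\,dx,\quad \Delta_\beta=\Delta+\nabla\log\beta\cdot\nabla,\quad A=s\partial_s^2-\kappa\partial_s+s^{-1}\Delta_\beta .$$
Then $\sigma=e^{-V}\sigma_0$, and $A$ is symmetric with respect to $\sigma_0$. Formula \eqref{gen} reads $LF=\sum_{z\in\gamma}A_zF+\cB F$, where
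$$\cB F=\sum_{z\in\gamma}B(z,\gamma)\cdot\partial_zF,\qquad B(z,\gamma)=-\frac{\partial V(z)}s-\sum_{z'\in\gamma-z}s'\,(\phi,\nabla_x\phi)(x,x').$$
Let $w_0=1$ and $w_1(x)=\exp(-k\sqrt{1+|x|^2})$, with $k>0$ so small that $\Delta_\beta w_1\le w_1/4$. For $i=0,1$ put
$$\varrho_i(z)=s^\alpha w_i(x),\qquad\hat\varrho_i(z)=(1+\sqrt s)\varrho_i(z).$$
The letter $Q$ runs over the cubes $j+[0,1)^d$, $j\in\mathbb Z^d$, and $w_1(Q)=\sup_Qw_1$. Define
$$M_x(\gamma)=\sum_{z'\in\gamma,\ x'\in x^+}(s')^\alpha,\qquad M_Q(\gamma)=\sum_{z'\in\gamma,\ x'\in Q^+}(s')^\alpha .$$
Since $\eta(x^+)\le M_x^{1/\alpha}$ and $\sqrt s\le1+s^\alpha$, we have
\begin{equation}\label{Bbound}
|B(z,\gamma)|\le C(1+M_x)^2,\qquad\sum_{z\in\gamma,\ x\in Q}(1+M_x)^2\hat\varrho_0(z)\le C(1+M_Q)^4 .
\end{equation}

\medskip
{\it Step 1. Small atoms under $\mu$.}

\begin{lemma}\label{moments}
Let $q\ge2$ be an integer.
\begin{itemize}
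\item[\rm(a)] $\sup_Q\|M_Q\|_q<\infty$.
\item[\rm(b)] Let $E_\delta$, for small $\delta>0$, be functions on $\hat X$ that vanish unless $\delta\le s\le2\delta$ and satisfy $\sum_Q\sup_{\R_+\times Q}|E_\delta|\le C\delta^\kappa$. Then $\la|E_\delta|,\gamma\ra$ is bounded in $L^q(\mu)$, and $\la E_\delta,\gamma\ra-\int E_\delta\,d\sigma_0\to0$ weakly in $L^q(\mu)$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $z\in\gamma$ light if $s\,\eta(x^+)\le1$, and heavy otherwise. Light points have $s\le1$. For a tuple of light points the weight \eqref{NZn} is at most $e^{n\|\phi\|_\infty}$, and $\sigma\le C\sigma_0$ on $\{s\le1\}$. Hence the $n$th factorial moment measure of the light points is at most $C^n(\one_{\{s\le1\}}\sigma_0)^{\otimes n}$. The number of heavy points over $Q$ is at most $\sum_{x\in Q}s\,\eta(x^+)\le\eta(Q^+)^2$. Expanding the $q$th power of the sum over light points and using (U3), we get, for $f\ge0$,
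$$\|\la f,\gamma\ra\|_q\le C_q\Big(\int_{\{s\le1\}}f\,d\sigma_0+\sum_Q\sup_{\R_+\times Q}f\Big).$$
With $f=s^\alpha\one_{\{s\le1,\,x\in Q^+\}}$ this gives (a), since $\alpha>\kappa$. It also gives the bound in (b), since $\int|E_\delta|\,d\sigma_0\le C$.

It remains to test the convergence in (b) against $F\in\FC$. The number of heavy points over $Q$ with $s\le2\delta$ is at most $\sum s^2\eta(x^+)^2\le2\delta\,\eta(Q^+)^3$. So the heavy points contribute $O(\delta)$. For small $\delta$ we have $F(\gamma+z)=F(\gamma)$ when $s\le2\delta$. By \eqref{NZ}, the light points therefore contribute
$$\int F(\gamma)\int E_\delta(z)\,r(z,\gamma)\,d\sigma_0\,d\mu,\qquad r=e^{-V-sU}\one_{\{s(s+\eta(x^+))\le1\}}.$$
For $s\le1$ we have $|r-1|\le Cs(1+\eta(x^+))$. Replacing $r$ by $1$ thus costs $O(\delta)$.
\end{proof}

In particular,
$$\Xi:=\sum_Qw_1(Q)(1+M_Q)^4$$
belongs to every $L^q(\mu)$, $q<\infty$. It dominates $\la\hat\varrho_1,\gamma\ra$ up to a constant, so $\mu$ is carried by $\Omega=\{\gamma\in\Gamma:\la\varrho_1,\gamma\ra<\infty\}$.

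\medskip
{\it Step 2. One free atom.} Let $T_t$ be the semigroup of the minimal diffusion on $\hat X$ with generator $A$. It is $\sigma_0$-symmetric and sub-Markovian, and $AT_t\varphi=T_tA\varphi$ for $\varphi\in C_0^\infty(\hat X)$. Twice the mass $S_t$ is a squared Bessel process of dimension $-2\kappa$, killed at zero. The position is an independent $\Delta_\beta$-diffusion run with the clock $\int_0^td\tau/S_\tau$. The lifetime has the law of $s/\mathsf g$, where $\mathsf g$ is a gamma variable of shape $1+\kappa$ \cite{GY}. Hence
\begin{equation}\label{life}
T_t1(z)=\mathbb P(\mathsf g<s/t)\le\min\{1,(s/t)^{2\alpha}\}.
\end{equation}

\begin{lemma}\label{one}
Let $h$ be measurable and $t>0$.
\begin{itemize}
\item[\rm(a)] If $|h|\le\varrho_i$, then $|T_th|\le\varrho_i$ and $|\partial^jT_th|\le C(1+s/t)^{j/2}\varrho_i$ for $j=1,2$.
\item[\rm(b)] If $|h|\le1$, then $|\partial T_th|\le Ct^{-\alpha}\varrho_0$.
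\item[\rm(c)] If $\varphi\in C_0^\infty(\hat X)$ and $\delta\le t/2$, then
$$\sum_Q\sup_{[\delta,2\delta]\times Q}\big(|T_t\varphi|+|\partial T_t\varphi|\big)\le C_{\varphi,t}\,\delta^{1+\kappa}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $As^\alpha=-\alpha^2s^{\alpha-1}$ and $\alpha^2\ge1/4$. So $A\varrho_i\le0$, and therefore $T_t\varrho_i\le\varrho_i$.

With $y=\log s$ we have $A=e^{-y}(\partial_y^2-2\alpha\partial_y+\Delta_\beta)$. On a ball of bounded radius about $z$, and after dividing time by $s$, the equation $\partial_t=A$ is uniformly parabolic. Its coefficients are smooth, with bounds independent of $z$. For such equations, the $j$th spatial derivatives of a solution at the top centre of a parabolic cylinder of radius $r\le1$ are at most $Cr^{-j}$ times the average of its modulus over the cylinder; see \cite{Lieberman}. Taking $r=\min\{1,\sqrt{t/(2s)}\}$, we get
$$|\partial^jT_th(z)|\le C(1+s/t)^{j/2}\sup\big\{|T_\tau h(z')|:\ t/2\le\tau\le t,\ \operatorname{dist}(z,z')\le1\big\}.$$
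This proves (a). Together with \eqref{life} and $\alpha\ge1/2$, it proves (b).

For (c), note that the $\Delta_\beta$-diffusion preserves $\beta\,dx$. Conditioning on the path of the mass gives
$$\int_X|T_\tau\varphi(s,x)|\,dx\le C_\varphi(s/\tau)^{1+\kappa}.$$
By the interior estimate, the supremum over $[\delta,2\delta]\times Q$ is at most $C$ times the average of $|T_\tau\varphi(s,x)|$ over $t-\delta\le\tau\le t$, $\delta/2\le s\le4\delta$ and $\operatorname{dist}(x,Q)\le1$. Summing over $Q$ proves (c).
\end{proof}

Let $(\tilde P_t)$ be any measurable family of Markov kernels on $\Omega$, and let $\lambda\ge1$. For a function $g$ on $\hat X\times\Omega$ put
$$\mathbf Gg=\int_0^\infty e^{-\lambda t}(T_t\otimes\tilde P_t)g\,dt .$$
By Lemma~\ref{one}, with $C$ independent of $\lambda$ and $\tilde P_t$,
\begin{align}
|g|\le\varrho_i&\ \Longrightarrow\ |\mathbf Gg|\le\lambda^{-1}\varrho_i\ \text{ and }\ |\partial\mathbf Gg|\le C\lambda^{-1/2}\hat\varrho_i,\label{G1}\\
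|g|\le1&\ \Longrightarrow\ |\partial\mathbf Gg|\le C\lambda^{\alpha-1}\hat\varrho_0 .\label{G2}
\end{align}
Moreover, $\min\{1+t^{-1/2},\eps(1+t^{-1})\}\le C\sqrt\eps\,(1+t^{-3/4})$. So if $|g|\le\varrho_0$, $z$ lies in a compact set $K$, and $\operatorname{dist}(z,z')\le\eps\le1$, then
\begin{equation}\label{G3}
|\partial\mathbf Gg(z,\gamma)-\partial\mathbf Gg(z',\gamma)|\le C_K\sqrt\eps .
\end{equation}

\medskip
{\it Step 3. The free resolvent.} Define a Markov kernel $P_t$ on $\Omega$ as follows. The points of $\gamma$ move and die independently according to $T_t$, and an independent Poisson configuration of intensity $(1-T_t1)\sigma_0$ is added. The result lies in $\Omega$ almost surely. Indeed, $T_t\varrho_1\le\varrho_1$, and $\int\varrho_1(1-T_t1)\,d\sigma_0<\infty$ by \eqref{life} and $\alpha>\kappa$. Put $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$.

Let $\Q$ be the space of bounded measurable functions $v$ on $\Omega$ for which there is a finite constant $[v]$, taken to be the smallest one, such that
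$$|v(\gamma+\xi)-v(\gamma)|\le[v]\,\la\varrho_1,\xi\ra,\qquad\gamma,\xi\in\Omega .$$
Here $\|v\|_\infty$ denotes the supremum over all of $\Omega$. Clearly $\FC\subset\Q$. Adding points one at a time shows that $[v]=\sup|Dv|/\varrho_1$ for $v\in\Q$. We also put
$$[v]_i'=\sup_{\hat X\times\Omega}|\partial Dv|/\hat\varrho_i,\qquad i=0,1 .$$
Then $[v]_0'\le[v]_1'$, and $|\cB v|\le C[v]_1'\,\Xi$ by \eqref{Bbound}. The construction of $P_t$ gives
\begin{equation}\label{inter}
[P_th]\le[h],\qquad DP_th=(T_t\otimes P_t)Dh,\qquad h\in\Q .
\end{equation}
So for $\lambda\ge1$ the operator $G_\lambda$ preserves $\Q$, and $[G_\lambda h]_1'\le C[h]$ by \eqref{G1}.

\begin{lemma}\label{mild}
If $h\in\Q$, $\lambda\ge1$ and $v=G_\lambda h$, then
\begin{equation}\label{mildeq}
(u,h)=(\lambda-1)(u,v)+(u,\cB v).
\end{equation}
\end{lemma}

\begin{proof}
For $-1<\psi\le0$ put $e_\psi(\gamma)=\prod_{z\in\gamma}(1+\psi(z))$. If $\psi\in C_0^\infty(\hat X)$, then $e_\psi\in\FC$, and \eqref{dual} says that
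\begin{equation}\label{prod}
(u,e_\psi)=\Big(u,\ e_\psi\Big\la\frac{A\psi}{1+\psi},\gamma\Big\ra+\cB e_\psi\Big).
\end{equation}
This identity extends to smooth $\psi\le0$ that vanish for small $s$ and satisfy $\inf\psi>-1$ and $|\psi|+|\partial\psi|+|A\psi|\le C\hat\varrho_1$. To see this, multiply $\psi$ by cutoffs increasing to one whose first and second derivatives tend to zero uniformly. Then use dominated convergence, with a multiple of $\Xi$ as majorant. The same cutoffs show that $\int A\psi\,d\sigma_0=0$ if, in addition, $\psi,A\psi\in L^1(\sigma_0)$.

Now let $\varphi\in C_0^\infty(\hat X)$, $-1<\varphi\le0$, and $\psi_t=T_t\varphi$. Both $\psi_t$ and $A\psi_t$ are $O(\varrho_1)$ and bounded in $L^1(\sigma_0)$, uniformly in $t$. Fix $t>0$ and put $\pi_\delta(s)=\vartheta(s/\delta-1)$, with $\vartheta$ as in the proof of Theorem~\ref{thm1}. Then
$$A(\pi_\delta\psi_t)=\pi_\delta A\psi_t+E_\delta,\qquad|E_\delta|\le C\delta^{-1}\big(|\psi_t|+|\partial\psi_t|\big)\one_{\{\delta\le s\le2\delta\}}.$$
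By Lemma~\ref{one}(c), Lemma~\ref{moments}(b) applies to $E_\delta$. Furthermore,
$$\int E_\delta\,d\sigma_0=-\int\pi_\delta A\psi_t\,d\sigma_0\longrightarrow-\int A\psi_t\,d\sigma_0 .$$
On the support of $E_\delta$ we have $\psi_t=O(\delta^\alpha)$. Also $e_{\pi_\delta\psi_t}\to e_{\psi_t}$ boundedly and pointwise, and $|\partial(\pi_\delta\psi_t)|\le C_t\hat\varrho_1$. We may therefore put $\psi=\pi_\delta\psi_t$ in \eqref{prod} and let $\delta\to0$. The result is
$$(u,e_{\psi_t})=\Big(u,\ e_{\psi_t}\Big[\Big\la\frac{A\psi_t}{1+\psi_t},\gamma\Big\ra-\int A\psi_t\,d\sigma_0\Big]+\cB e_{\psi_t}\Big).$$
By the symmetry of $T_t$, we have $P_te_\varphi=\exp[\int(\varphi-\psi_t)\,d\sigma_0]\,e_{\psi_t}$. So the last identity means that
$$(u,P_te_\varphi)=(u,\partial_tP_te_\varphi)+(u,\cB P_te_\varphi).$$
Here $|\partial_tP_te_\varphi|+|\cB P_te_\varphi|\le C(1+t^{-1/2})\Xi$. Integrating against $e^{-\lambda t}dt$ gives \eqref{mildeq} for $h=e_\varphi$.

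Next suppose that $h_n\in\Q$ satisfy \eqref{mildeq}, that $h_n\to h$ pointwise, and that $\|h_n\|_\infty+[h_n]$ is bounded. Then $G_\lambda h_n\to G_\lambda h$ pointwise. By \eqref{inter}, \eqref{G1} and \eqref{G3}, the gradients $\partial DG_\lambda h_n$ are bounded by $C\hat\varrho_1$ and are locally equicontinuous in $z$. So they converge pointwise too, and \eqref{mildeq} holds for $h$ by dominated convergence.

Let $O\subset\hat X$ be open and relatively compact. A bounded measurable function $h$ of $\gamma|_O$ lies in $\Q$, with $[h]\le C_O\|h\|_\infty$. The functions $e_\varphi$ with $\supp\varphi\subset O$ form a multiplicative class that generates the $\sigma$-algebra of $\gamma|_O$. By the monotone class theorem, \eqref{mildeq} holds for all such $h$. Finally, any $h\in\Q$ is the pointwise limit of $h_n(\gamma)=h(\gamma|_{O_n})$ as $O_n\uparrow\hat X$, and $[h_n]\le[h]$.
\end{proof}

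{\it Step 4. Replacing the drift by jumps.} Fix $m\ge1$, $\eps\in(0,1)$ and a compact set $K\subset\hat X$. Constants without subscripts do not depend on these parameters. Let $e$ run over the $2(d+1)$ signed coordinate vectors of $\R^{d+1}$, and let $z^{\eps e}$ be the translate of $z$ by $\eps e$. Put $\chi(r)=\min\{1,(2-r)_+\}$. For $z\in\gamma$ define
\begin{align*}
c_e(z,\gamma)&=\one_K(z)\,\chi\big(M_x(\gamma)/m\big)\,\big(B(z,\gamma)\cdot e\big)_+,\\
\partial^\eps_{z,e}v(\gamma)&=\eps^{-1}\big(v(\gamma-z+z^{\eps e})-v(\gamma)\big),
\end{align*}
and let
$$\cJ v(\gamma)=\sum_{z\in\gamma}\sum_ec_e(z,\gamma)\,\partial^\eps_{z,e}v(\gamma).$$

We need three bounds. For $z\in\gamma$, $\xi\in\Omega$ and $x_0\in X$,
\begin{align}
c_e(z,\gamma)&\le Cm^2\,\one_K(z)\one_{\{M_x(\gamma)\le2m\}},\label{c1}\\
|c_e(z,\gamma+\xi)-c_e(z,\gamma)|&\le Cm\,M_x(\xi)\,\one_K(z)\one_{\{M_x(\gamma)\le2m\}},\label{c2}\\
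\sum_{z\in\gamma,\ x\in x_0^+}s^\alpha\,\one_{\{M_x(\gamma)\le2m\}}&\le Cm .\label{c3}
\end{align}
The first follows from \eqref{Bbound}. For the second, both rates vanish if $M_x(\gamma)>2m$. Otherwise the cutoff changes by at most $M_x(\xi)/m$, and $|B(z,\gamma)|\le Cm^2$. If the new cutoff is nonzero, then $M_x(\xi)\le2m$, and $B$ changes by at most $CM_x(\xi)^{1/\alpha}\le CmM_x(\xi)$. For the third, cover $x_0^+$ by a fixed number of sets of diameter at most $R$. Each set contributes at most $2m$.

By \eqref{c1} and \eqref{c3}, the total jump rate of $\cJ$ is bounded by some $\Theta=\Theta(m,\eps,K)>0$. Thus $\Pi=1+\cJ/\Theta$ is a Markov kernel on $\Omega$. For $\xi\in\Omega$ we have
\begin{equation}\label{comm}
\cJ v(\gamma+\xi)=\cJ[v(\cdot+\xi)](\gamma)+S_\xi(\gamma),
\end{equation}
where
\begin{align*}
S_\xi(\gamma)={}&\sum_{z\in\xi}\sum_ec_e(z,\gamma+\xi)\,\partial^\eps_{z,e}v(\gamma+\xi)\\
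&+\sum_{z'\in\gamma}\sum_e\big(c_e(z',\gamma+\xi)-c_e(z',\gamma)\big)\,\partial^\eps_{z',e}v(\gamma+\xi).
\end{align*}
By \eqref{c1}--\eqref{c3}, $|S_\xi|\le C_{m,\eps,K}\|v\|_\infty\la\varrho_1,\xi\ra$. Hence
\begin{equation}\label{Pi}
[\Pi v]\le[v]+C_{m,\eps,K}\|v\|_\infty .
\end{equation}

For a single point, write $S(z,\gamma)=S_{\delta_z}(\gamma)$. We claim that
\begin{equation}\label{source}
|S|\le Cm^3\,[v]_i'\,\varrho_i,\qquad i=0,1 .
\end{equation}
Every point $z'$ that contributes to $S$ has $(s')^\alpha\le2m$. By the mean value theorem, its difference quotient is at most $C[v]_i'\hat\varrho_i(z')\le Cm[v]_i'\varrho_i(z')$. The first sum in $S$ is now bounded by \eqref{c1}. In the second sum only points with $x'\in x^+$ occur. For them $M_{x'}(\delta_z)=s^\alpha$ and $w_i(x')\le Cw_i(x)$. So \eqref{c2} and \eqref{c3} give the claim.

\begin{lemma}\label{step}
There is $C_0\ge1$ with the following property. For $\lambda=C_0m^6$ and each $f\in\Q$ there is $v\in\Q$ such that
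\begin{gather}
(u,f)=(1-\lambda^{-1})(u,v)+\lambda^{-1}\big(u,(\cB-\cJ)v\big),\label{s1}\\
\|v\|_\infty\le\|f\|_\infty,\quad[v]\le2[f],\quad[v]_1'\le C\lambda[f],\quad[v]_0'\le C\lambda\|f\|_\infty,\label{s2}\\
\Big|\cJ v-\sum_{z\in\gamma}\one_K(z)\chi(M_x/m)B(z,\gamma)\cdot\partial_zv\Big|\le C_{m,K}[f]\sqrt\eps .\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda\ge1$ put
$$v=\lambda\sum_{j\ge0}(\Theta G_{\lambda+\Theta}\Pi)^jG_{\lambda+\Theta}f .$$
Since $\Pi$ and $(\lambda+\Theta)G_{\lambda+\Theta}$ are Markov kernels, $\|v\|_\infty\le\|f\|_\infty$. By \eqref{inter} and \eqref{Pi}, the seminorm $[\,\cdot\,]$ of the $j$th term is $O\big((1+j)\Theta^j/(\lambda+\Theta)^j\big)$. So $v\in\Q$, and
\begin{equation}\label{fix}
v=G_{\lambda+\Theta}(\lambda f+\Theta\Pi v).
\end{equation}
In particular $[v]_0'\le[v]_1'<\infty$. Lemma~\ref{mild}, applied with $\lambda+\Theta$ and $h=\lambda f+\Theta v+\cJ v$, gives \eqref{s1}.

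Apply $D$ to \eqref{fix}. By \eqref{inter} and \eqref{comm},
$$Dv=\int_0^\infty e^{-(\lambda+\Theta)t}(T_t\otimes P_t)\big(\lambda Df+S+\Theta\Pi Dv\big)\,dt,$$
where $\Pi$ acts on the variable $\gamma$. We iterate this equation. The $j$th remainder is at most $(\Theta/(\lambda+\Theta))^j[v]\varrho_1$. The semigroup $T_t$ acts on $z$, so it commutes with $\Pi$ and $P_t$. Hence
\begin{equation}\label{key}
Dv=\mathbf G(\lambda Df+S),
\end{equation}
where $\mathbf G$ is built from the Markov kernels
$$\tilde P_t=e^{-\Theta t}\sum_{j\ge0}\Theta^j\int_{0<t_1<\dots<t_j<t}P_{t_1}\Pi P_{t_2-t_1}\Pi\cdots\Pi P_{t-t_j}\,dt_1\cdots dt_j .$$

The estimates \eqref{G1}--\eqref{G3} do not depend on $\tilde P_t$, and so they do not depend on $\Theta$. We combine them with \eqref{key}, \eqref{source} and $|Df|\le\min\{[f]\varrho_1,2\|f\|_\infty\}$. For some $C_1\ge1$ this gives
\begin{align*}
[v]_1'&\le C_1\lambda^{1/2}[f]+C_1m^3\lambda^{-1/2}[v]_1',\\
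[v]_0'&\le C_1\lambda^{\alpha}\|f\|_\infty+C_1m^3\lambda^{-1/2}[v]_0',\\
[v]&\le[f]+C_1m^3\lambda^{-1}[v]_1' .
\end{align*}
Take $\lambda=4C_1^4m^6$. The last terms in the first two lines can then be absorbed. We get $[v]_1'\le2C_1\lambda^{1/2}[f]$, and \eqref{s2} follows.

Finally, $|\lambda Df+S|\le C\lambda[f]\varrho_0$. By \eqref{key} and \eqref{G3}, $|\partial^\eps_{z,e}v-e\cdot\partial_zv|\le C_K\lambda[f]\sqrt\eps$ for $z\in K$. Since $\sum_e(B\cdot e)_+e=B$, the bounds \eqref{c1} and \eqref{c3} give \eqref{s3}.
\end{proof}

{\it Step 5. Conclusion.} Let $F\in\FC$ and $N=\lceil\lambda m\rceil$. Put $f_0=F$, and obtain $f_{j+1}$ from $f_j$ by Lemma~\ref{step}. Iterating \eqref{s1}, we get
\begin{equation}\label{iter}
|(u,F)|\le e^{-m}\|u\|_1\|F\|_\infty+\|u\|_{p'}\max_{1\le j\le N}\|(\cB-\cJ)f_j\|_p .
\end{equation}
By \eqref{s2}, $[f_j]\le2^N[F]$. The two gradient bounds in \eqref{s2} together give
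$$|\partial_zf_j|\le C_F\,\lambda\,\hat\varrho_0(z)\min\{1,2^Nw_1(x)\},\qquad1\le j\le N .$$
Therefore, by \eqref{s3} and \eqref{Bbound},
\begin{align*}
|(\cB-\cJ)f_j|\le{}&C_{F,m,K}\sqrt\eps+C_{F,m}\sum_{z\in\gamma,\ z\notin K}(1+M_x)^2\hat\varrho_1(z)\\
&+C_F\,\lambda\sum_Q\min\{1,2^Nw_1(Q)\}\,(1+M_Q)^4\,\one_{\{M_Q>m\}} .
\end{align*}
The right-hand side does not depend on $j$. Let $\eps\to0$ and then $K\uparrow\hat X$. The first term disappears, and the second tends to zero in $L^p(\mu)$ because it is dominated by a multiple of $\Xi$.

For the third term, note that $\sum_Q\min\{1,2^Nw_1(Q)\}\le CN^d$. By Lemma~\ref{moments}(a), $\|(1+M_Q)^4\one_{\{M_Q>m\}}\|_p\le C_{p,r}m^{-r}$ for every $r$, uniformly in $Q$. Since $\lambda N^d\le Cm^{6+7d}$, inequality \eqref{iter} yields
$$|(u,F)|\le C_{u,F,r}\big(e^{-m}+m^{6+7d-r}\big).$$
Take $r=7+7d$ and let $m\to\infty$. Then $(u,F)=0$ for all $F\in\FC$, so $u=0$. Thus $(1-L)\FC$ is dense in $L^p(\mu)$. Since $-L$ is symmetric and nonnegative, the case $p=2$ gives essential self-adjointness.\qed

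\subsection{Proofs of Corollary~\ref{cor} and Proposition~\ref{counter}}

\begin{proof}[Proof of Corollary~\ref{cor}]
For existence, multiply the law of the process in Theorem~\ref{thm1}(ii) by the initial density evaluated at $\eta_0$.

Now take any solution, a time $t_0$, and a bounded random variable $Z$ measurable with respect to the past at $t_0$. For $t\ge t_0$ let $\rho_t$ be the $\mu$-density of $\mathbb E[Z;\,\eta_t\in\cdot\,]$. These densities are bounded in $L^2(\mu)$ on bounded time intervals, and
$$(\rho_t,F)=(\rho_{t_0},F)+\int_{t_0}^t(\rho_\tau,LF)\,d\tau,\qquad F\in\FC .$$
By Theorem~\ref{thm2}, this extends to the domain of the self-adjoint generator. For $F$ in that domain, $\tau\mapsto(\rho_\tau,e^{(t-\tau)L}F)$ is therefore constant on $[t_0,t]$. Hence $\mathbb E[ZF(\eta_t)]=\mathbb E[Z\,(e^{(t-t_0)L}F)(\eta_{t_0})]$, which is the asserted Markov property.
\end{proof}

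\begin{proof}[Proof of Proposition~\ref{counter}]
Put $a=1/(2d)$. Take $b\in C_0^\infty((1,4))$ with $0\le b\le1$ and $b=1$ on $[2,3]$, and set
$$l(s,x)=e^{-s}\Big(1-\frac{b(|x|s^{-a})}{1+s^2}\Big).$$
For $x\ne0$ and small $s$ we have $l=e^{-s}$, so $l$ has the stated properties. Let $\mathscr H$ be the Hilbert space of functions $f\in H^1_{\rm loc}(\hat X)$ with
$$\|f\|_{\mathscr H}^2=\int\big(f^2+s^{-1}|\partial f|^2\big)\,d\sigma<\infty .$$

Take a smooth $\zeta$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put $h=\zeta(s)\zeta(|x|s^{-a})$. Then $h\in\mathscr H$. Indeed, the cross-section of its support at level $s$ has volume $Cs^{1/2}$. Moreover, for $s<2$ we have $l\le s^2$ and $|\partial h|\le Cs^{-a}$ wherever $\partial h\ne0$.

For smooth $f$ let $\bar f(s)$ be the mean of $f(s,\cdot)$ over $\{|x|\le s^a\}$, a region where $l=e^{-s}$. For $s\le1$, the derivative $|\bar f'(s)|$ is at most $Cs^{-1}$ times the mean of $|\partial f|$ over that ball. By the Cauchy--Schwarz inequality,
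$$\int_0^1|\bar f'|\,ds\le C\Big(\int_0^1s^{-1/2}\,ds\Big)^{1/2}\|f\|_{\mathscr H}.$$
Hence $|\bar f(0+)|\le C\|f\|_{\mathscr H}$. For $f=h-\varphi$ with $\varphi\in C_0^\infty(\hat X)$ we have $\bar f(0+)=1$. So $C_0^\infty(\hat X)$ is not dense in $\mathscr H$, and there is $g\ne0$ in $\mathscr H$ orthogonal to it. This means that $\int g(\varphi-A_l\varphi)\,d\sigma=0$ for all $\varphi\in C_0^\infty(\hat X)$, where $A_l$ is the one-point operator in \eqref{gen} with $U=0$.

Let $\mu$ be the Poisson law with intensity $\sigma$, and let $u\ne0$ be the compensated Poisson integral of $g$. For $F\in\FC$, the function $\varphi_F(z)=\int DF(z,\gamma)\,d\mu$ belongs to $C_0^\infty(\hat X)$. Since $DF(z,\cdot)\in\FC$ and $\int LG\,d\mu=0$ for $G\in\FC$, we have $\int D(LF)(z,\gamma)\,d\mu=A_l\varphi_F(z)$. By \eqref{NZ} with $U=0$,
$$(u,F-LF)=\int g(\varphi_F-A_l\varphi_F)\,d\sigma=0 .$$
Thus $(1-L)\FC$ is not dense in $L^2(\mu)$.
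\end{proof}

\end{document}
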